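\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\bS}{\mathbb S}
\newcommand{\bH}{\mathbb H}
\newcommand{\bW}{\mathbb W}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\DAlg}{\mathrm{DAlg}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\LSym}{LSym}
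\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\hocolim}{hocolim}

\title[Truncations of the strictly commutative cochain model]{Truncations of the strictly commutative cochain model and the homotopy type of a space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Richter and Sagave model the cochains of a space $X$ by a strictly commutative diagram $A^{\cI}(X)$ of chain complexes, with one level for each natural number. Over the integers, this diagram classifies nilpotent spaces of finite type. We show that an explicit finite number of its levels determines the $n$-type of $X$. For simply connected spaces, the least number of levels that always suffices is $2^{n/2+O(\log^2 n)}$. More generally, we find the exact exponential growth rate for every connectivity and every proper subring of the rationals.
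\end{abstract}
\maketitle

\section{Introduction}
One would like an algebraic model of homotopy types to describe a finite complex by a finite amount of algebra. For simply connected rational spaces, an initial part of the minimal model does this. Integrally, Mandell proved that the $E_\infty$ algebra of cochains classifies nilpotent spaces of finite type~\cite{Man}. This invariant involves operations of all arities, even if the space is a finite complex.

Richter and Sagave replaced the operad action by a diagram. Let $\cI$ be the category of the sets $\mathbf m=\{1,\dots,m\}$, $m\geq0$, and injections. A \emph{commutative $\cI$-dga} over a ring $k$ is a lax symmetric monoidal functor $E$ from $\cI$ to chain complexes of $k$-modules, and we call $E(\mathbf m)$ its $m$th \emph{level}. They construct a commutative $\cI$-dga $A^{\cI}(X;k)$ of polynomial forms whose homotopy colimit is the $E_\infty$ algebra $C(X;k)$ of cochains. They deduce that $A^{\cI}(-;\bZ)$ classifies nilpotent spaces of finite type~\cite[Theorems 1.1 and 1.2]{RS}.

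If $X$ is a finite simplicial set, each level of $A^{\cI}(X;\bZ)$ is finitely generated as an abelian group. In this paper we determine how many levels the classification needs. Call a map of commutative $\cI$-dgas an \emph{$m$-equivalence} if it is a quasi-isomorphism in levels $0,\dots,m$. Two objects are \emph{$m$-equivalent} if a zig-zag of such maps connects them. Replacing all higher levels by zero is an $m$-equivalence, so this relation only involves the truncated diagrams.

Let $k$ be a subring of $\bQ$, and write $P_nX_k$ for the $n$th Postnikov section of the $k$-localization of $X$. For $1\leq a<n$, let $m_k(a,n)$ be the least $m\geq1$ with the following property: if $X$ and $Y$ are $a$-connected spaces of finite type and $A^{\cI}(X;k)$ is $m$-equivalent to $A^{\cI}(Y;k)$, then $P_nX_k\simeq P_nY_k$.

\begin{theorem}\label{thm:main}
Let $k$ be a proper subring of $\bQ$, and let $p$ be the least prime that is not invertible in $k$. Then
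\[ c_p\cdot p^{(n-a)/(2p-2)}\;\leq\; m_k(a,n)\;\leq\; n^{C\log n}\cdot p^{(n-a)/(2p-2)}, \]
where $C$ is an absolute constant and $c_p>0$ depends only on $p$.
\end{theorem}

In particular, $m_{\bZ}(1,n)^{1/n}$ converges to $\sqrt2$. Complexes of dimension at most $n$ with the same $n$-type are homotopy equivalent. So $2^{n/2+o(n)}$ levels classify all simply connected finite complexes of dimension at most $n$, whatever the rank and torsion of their homology, and no smaller exponential does. We do not know whether the factor $n^{C\log n}$ can be replaced by a constant.

For nilpotent spaces there is also a finite bound, but it has to involve more than the degree.

\begin{theorem}\label{thm:nilpotent}
Let $k\subseteq\bQ$, and let $X$ and $Y$ be connected nilpotent spaces of finite type. Suppose that $P_{n+2}X$ is built from a point by $c$ principal fibrations with Eilenberg--Mac\,Lane fibers. If $A^{\cI}(X;k)$ and $A^{\cI}(Y;k)$ are $(n+6)^{6c+10}$-equivalent, then $P_nX_k\simeq P_nY_k$.

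On the other hand, for every $m$ there are nilpotent finite $3$-dimensional complexes with $m$-equivalent $\cI$-dgas of forms whose second homotopy groups have different ranks.
\end{theorem}

For finite complexes, these theorems strengthen the classification theorems of \cite{RS} and \cite{Man}. For infinite-dimensional spaces they treat each $n$-type separately. The proofs do not use Mandell's classification theorem.

That theorem has been refined in other directions. To\"en proved a version for cosimplicial commutative rings~\cite{Toe}. Yuan~\cite{Yua}, Horel~\cite{Hor}, Kubrak--Shuklin--Zakharov~\cite{KSZ} and Antieau~\cite{Ant} obtained fully faithful models by adding structure to the cochains. These results use the entire algebra.

The closest quantitative precedent is Curtis' connectivity theorem~\cite{Cur}. It recovers the $n$-type of a simply connected space from a nilpotent quotient of its loop group whose class has order $2^n$. The exponent in Theorem~\ref{thm:main} comes from the vanishing line in the Adams spectral sequence, which was related to the lower central series in~\cite{6A}. Our use of this line is modeled on Mathew's torsion bounds~\cite{Mat}. We also build on Ekedahl's idea of computing with integer valued polynomial cochains~\cite{Eke}, and on the description of such polynomials by Witt vectors in \cite{Toe} and \cite{MRT}.

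\subsection{Outline of the proof}
Let $G$ be a free simplicial group modeling the loop space of $X$, and let $N_r=G/\gamma_{r+1}G$ be its nilpotent quotient of class $r$. Forms with polynomial coefficients show that $N_m$ determines the first $m$ levels of $A^{\cI}(X)$. Applied to the cones of iterated Adams maps, this gives the lower bound.

For the upper bound we have to reverse this passage. Since $r$ is exponential in $n$, the number of levels used must be almost linear in $r$; even a quadratic loss would change the growth rate. We first turn an $m$-equivalence into an equivalence of truncated graded $E_\infty$ algebras. After a faithfully flat extension of scalars, this yields a strict homomorphism to a form of $N_r$. At a prime $q$, enlarging the truncation by a factor $q^2$ forces a congruence that lets us descend the homomorphism. This factor is only affordable for small primes. At the other primes a much smaller nilpotent quotient already determines the $n$-type, and we treat them separately.

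\subsection{Notations and conventions}
Throughout, $k$ is a subring of $\bQ$, and we often omit it from the notation. Grading is homological, and \emph{$j$-connective} means that homotopy groups vanish below degree $j$. Mapping spaces, $E_\infty$ algebras and their tensor products are understood in the $\infty$-categorical sense. For a simplicial group $G$, we write $BG$ for the diagonal of its nerve. The \emph{dimension} of a simplicial abelian group is the top degree of its normalized complex.

\subsection{Organization}
Section~2 passes from $\cI$-dgas to graded algebras. Section~3 studies polynomial forms on loop groups and proves the lower bounds. In Section~4 we recover Postnikov sections from nilpotent quotients, and in Section~5 we strictify maps of $E_\infty$ algebras. Section~6 contains the descent argument and the proofs of the upper bounds.

\section{Truncated $\cI$-dgas and graded algebras}
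Fix an integer $\ell\geq2$. A \emph{graded algebra} is an $\mathbb N$-graded $E_\infty$ algebra $D=\bigoplus_w D(w)$. We call $w$ the \emph{weight} and write $D_{\leq\mu}$ for the quotient by the weights above $\mu$. Let $u$ be a variable of weight $1$ and degree $0$.

Graded complexes that are $(-\ell w)$-connective in each weight $w$ are closed under tensor products. Hence
\[ \cR(X)=\textstyle\bigoplus_{w\geq0}\tau_{\geq-\ell w}C(X)\,u^w \]
is a graded algebra. Every map to $C(X)[u]$ from a graded algebra with this connectivity lifts uniquely to $\cR(X)$.

\begin{proposition}\label{prop:graded}
Let $m\geq 2\ell\mu(1+\log_2\mu)$. If $A^{\cI}(X)$ and $A^{\cI}(Y)$ are $m$-equivalent, then $\cR(X)_{\leq\mu}\simeq\cR(Y)_{\leq\mu}$ as graded algebras under $k[u]$.
\end{proposition}
\begin{proof}
Let $\cT_w$ be the full subcategory of $\prod_{i\geq0}\cI$ on the sequences $\mathbf s=(\mathbf s_i)$ with
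\[ s_i\leq w/2^i\ \text{ for all } i\qquad\text{and}\qquad \textstyle\sum_i2^is_i\geq w/2 .\]
The category $\cT_0$ is a point. For $w\geq1$ put $h=\lfloor\log_2w\rfloor$, so that $s_h\leq1$. Let $\mathbf s^+$ arise from $\mathbf s$ by making the $h$th entry $\mathbf 1$. Let $\mathbf e$ have entry $\mathbf 1$ at $h$ and $\mathbf 0$ elsewhere; it lies in $\cT_w$ because $2^h>w/2$. The natural maps $\mathbf s\to\mathbf s^+\leftarrow\mathbf e$ show that $\cT_w$ has contractible nerve.

Entrywise disjoint union makes $\cT=\coprod_w\cT_w$ a symmetric monoidal category over $\mathbb N$. Let $\iota(\mathbf s)$ be the disjoint union over $i$ of $2^{i+1}\ell$ copies of $\mathbf s_i$. This is a symmetric monoidal functor $\cT\to\cI$, and on $\cT_w$ with $w\geq1$ we have
\[ \ell w\leq|\iota(\mathbf s)|\leq2\ell w(1+\log_2w). \]
For a commutative $\cI$-dga $E$ put
\[ \Psi(E)(w)=\hocolim_{\mathbf s\in\cT_w}\tau_{\geq-\ell w}E(\iota(\mathbf s)). \]
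For the Day convolution products, the truncation is lax symmetric monoidal and left Kan extension along $\cT\to\mathbb N$ is symmetric monoidal. So $\Psi(E)$ is naturally a graded algebra under $\Psi(k)=k[u]$. By the upper bound for $|\iota(\mathbf s)|$, the functor $\Psi(-)_{\leq\mu}$ inverts $m$-equivalences.

There is a multiplicative map from $A^{\cI}(X)$ to the constant diagram on its homotopy colimit $C(X)$. In level $j$ it induces an isomorphism on $H_i$ for $i\geq-j$, by \cite[Theorem~5.1 and Lemma~4.11]{RS}; the case $j=0$ is immediate. The lower bound for $|\iota(\mathbf s)|$ and the contractibility of $\cT_w$ now give $\Psi(A^{\cI}(X))\simeq\cR(X)$.
\end{proof}

\section{Polynomial forms on loop groups}
A \emph{loop model} of a connected space $X$ is a free simplicial group $G$, finitely generated in each degree, with $BG\simeq X$. It exists if $X$ has a CW structure with finite skeleta, and so for nilpotent spaces of finite type. We write $N_r=N_r(G)=G/\gamma_{r+1}G$ and $V=N_1$. The simplicial abelian group $BV$ models the reduced chains of $X$.

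The layers of $N_r$ are the free Lie functors $\Lie^i(V)$. Functors applied degreewise preserve simplicial homotopies, so $N_r$ preserves weak equivalences between degreewise free simplicial groups.

Surjections of simplicial groups are fibrations. Thus, given a homomorphism $f\colon F\to E$ with $F$ free and a surjection $E\to E'$, any homomorphism homotopic to the composite lifts to one homotopic to $f$. We refer to this as \emph{homotopy lifting}.

\subsection{Weighted groups}\label{subsec:weighted}
A \emph{weighted group} of length $r$ is a group with a series $N=\Phi_1\supseteq\dots\supseteq\Phi_{r+1}=1$ such that $[\Phi_i,\Phi_j]\subseteq\Phi_{i+j}$ and the layers $L_i=\Phi_i/\Phi_{i+1}$ are finitely generated free abelian. Lift bases of the layers to elements $c_\lambda$ of weights $w_\lambda$, ordered by weight. Every element is uniquely of the form $\prod c_\lambda^{x_\lambda}$ with $x_\lambda\in\bZ$.

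Let $J^w(N)\subseteq\bZ[N]$ be spanned by the products $(g_1-1)\cdots(g_s-1)$ with $g_j\in\Phi_{i_j}$ and $\sum i_j\geq w$. We use the following classical facts \cite{Hal,Pas}. The associated graded ring is the enveloping algebra of $\bigoplus L_i$. The monomials $\prod(c_\lambda-1)^{e_\lambda}$ with $\sum e_\lambda w_\lambda\leq w$ form a basis of $\bZ[N]/J^{w+1}$, with dual basis the functions $\prod\binom{x_\lambda}{e_\lambda}$. We call the span of these functions the \emph{polynomials of weight at most $w$}.

For the lower central series, $J^w$ is the $w$th power of the augmentation ideal $J$. We use this notation for arbitrary groups. Applying it to the groups $(BG)_i=(G_i)^i$ gives simplicial subgroups $J^w(BG)\subseteq\bZ[BG]$.

\begin{lemma}\label{lem:conn}
Let $G$ be a loop model of $X$.
\begin{enumerate}[(i)]
\item $J^w(BG)$ is contractible for $w\geq2$.
\item $J^w(BN_r)$ is $\lceil w/r\rceil$-connective. If $X$ is simply connected, so is $J^w(N_r)$.
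\end{enumerate}
\end{lemma}
\begin{proof}
For (i), it suffices to treat a constant free group. Then $\bZ[BG]\to\bZ[BG]/J^2=\bZ\oplus BV$ is a weak equivalence. The quotient $J^w/J^{w+1}$ is the weight $w$ part of the bar construction on the tensor algebra of $V$, and is acyclic for $w\geq2$.

For (ii), we prove the bound $\lceil w/r\rceil$ for $N_i$ by induction on $i\leq r$. Let $T'\to T$ be $BN_i\to BN_{i-1}$ in the first case and $N_i\to N_{i-1}$ in the second. This is a principal bundle under a connected simplicial abelian group $A$, which is degreewise central of weight $i$.

The ideal $J(A)$ is connected and degreewise generated by a regular sequence. By Quillen's convergence theorem \cite[Theorem~6.12]{Qui}, $J^s(A)$ is therefore $s$-connective. So is $\Sym^sA=J^s(A)/J^{s+1}(A)$. So is $J^s(A)\bZ[T']$, since $\bZ[T']$ is degreewise free over $\bZ[A]$.

Intersect $J^w(T')$ with the ideals $J^s(A)\bZ[T']$. It contains the one with $s=\lceil w/i\rceil$. By the basis in \ref{subsec:weighted}, the quotients for smaller $s$ are $\Sym^sA\otimes J^{w-si}(T)$. All these pieces are $\lceil w/r\rceil$-connective.
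\end{proof}

\begin{lemma}\label{lem:ghost}
If $j\geq1$ and $r'\geq jr$, then $H^j(BN_r,BG;\pi)\to H^j(BN_{r'},BG;\pi)$ is zero for every abelian group $\pi$.
\end{lemma}
\begin{proof}
We have $\bZ[BG]/J^{r'+1}=\bZ[BN_{r'}]/J^{r'+1}$. By Lemma~\ref{lem:conn}(i), $J^{r'+1}(BN_{r'})$ thus maps by an equivalence to the relative chains of $(BN_{r'},BG)$. So the map of relative chains factors through $J^{r'+1}(BN_r)$, which is $(j+1)$-connective.
\end{proof}

\begin{proposition}\label{prop:forms}
Let $G$ and $G'$ be loop models of $X$ and $Y$. If $N_m(G)\cong N_m(G')$, then $A^{\cI}(X)$ and $A^{\cI}(Y)$ are $m$-equivalent.
\end{proposition}
\begin{proof}
By \cite[Corollary~5.2]{RS} we may take $X=BG$ and $Y=BG'$. Let $A^{\cI}_\bullet$ be the simplicial object of forms on the standard simplices. By definition, $A^{\cI}(BG)(\mathbf j)=\Hom(\bZ[BG],A^{\cI}_\bullet(\mathbf j))$, where $\Hom$ denotes simplicial homomorphisms. The subcomplexes
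\[ E_G(\mathbf j)=\Hom(\bZ[BG]/J^{j+1},A^{\cI}_\bullet(\mathbf j)) \]
form a commutative sub-$\cI$-dga, because the diagonal maps $J^w$ into $\sum_iJ^i\otimes J^{w-i}$. Its levels up to $m$ depend only on $N_m(G)$.

It remains to see that $E_G\to A^{\cI}(BG)$ is a quasi-isomorphism in each level $j$. For $j=0$ both sides are $k$. For $j\geq1$, Lemma~\ref{lem:conn}(i) shows that $J^{j+1}$ is a contractible, degreewise free direct summand of $\bZ[BG]$. It is thus a projective simplicial abelian group. The unit $k\to A^{\cI}_i(\mathbf j)$ is a quasi-isomorphism for each $i$ \cite[Lemma~5.3 and its proof]{RS}. Hence $\Hom(J^{j+1},A^{\cI}_\bullet(\mathbf j))\simeq\Hom(J^{j+1},k)=0$.
\end{proof}

\subsection{The lower bounds}
Say that a pointed map $f\colon Z\to X$ has \emph{depth at least $w$} if it is represented by a homomorphism of loop models $G'\to G$ with image in $\gamma_wG$. Depths multiply under composition.

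If $f$ has depth at least $m+1$, then the forms on its cone and on $X\vee\Sigma Z$ are $m$-equivalent. Indeed, loop models of these spaces are the pushouts of a contractible free extension of $G'$ along $f$ and along the trivial homomorphism. The two pushouts agree modulo $\gamma_{m+1}$, so Proposition~\ref{prop:forms} applies.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $M^j=S^j\cup_pe^{j+1}$. Put $\delta=2p-2$ for odd $p$ and $\delta=8$ for $p=2$. For large $j$ there is a map $v\colon M^{j+\delta}\to M^j$ inducing an isomorphism in $K$-theory~\cite{AdaJ}. We claim that $v$ has depth at least $p^{\delta/(2p-2)}$ for all $j\geq j_0$, where $j_0$ depends only on $p$.

Let $p$ be odd. The obstruction to compressing $v$ from $\gamma_i$ into $\gamma_{i+1}$ lies in $[M^{j+\delta},B\Lie^iV]$. This group vanishes for $i=1$, since $BV\simeq K(\bZ/p,j)$. For $2\leq i<p$, the functor $\Lie^iV$ is $p$-locally a summand of $V^{\otimes i}$. So the group vanishes by connectivity once $j>2p$.

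Let $p=2$, and let $M$ be the Moore spectrum. We can take $v$ of Adams filtration $4$; see \cite{BHHM}. Let $I$ be the fiber of $\bS\to H\bZ$. The maps in the tower $I^{\wedge s}\wedge M$ are null on integral chains, and their cofibers are $H\bF_2$-modules. So the tower is a mod $2$ Adams resolution, and $v$ lifts to $I^{\wedge4}\wedge M$. Passing to the $(13-s)$-skeleton of the $s$th stage writes $v$ as a composite of four maps of finite spectra that are null on integral chains. For large $j$ these are realized by maps of spaces. Each has depth at least $2$ by homotopy lifting, so $v$ has depth at least $16$.

Now take $j=\max(a+1,j_0)$ and $s=\lfloor(n-j-2)/\delta\rfloor$. By choosing $c_p$ small we may assume $s\geq1$. The iterate $v^s\colon M^{j+s\delta}\to M^j$ has depth at least $w=p^{s\delta/(2p-2)}$. Its cone and $M^j\vee M^{j+s\delta+1}$ are $a$-connected, $k$-local, of dimension at most $n$, and have $(w-1)$-equivalent forms. Only the cone has trivial reduced $K$-theory, so their $n$-types differ. Hence $m_k(a,n)\geq w\geq c_p\,p^{(n-a)/(2p-2)}$.
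\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:nilpotent}]
Form $X_i$ by attaching a $3$-cell to $S^1\vee S^2$ along $(t-1)^i\in\pi_2(S^1\vee S^2)=\bZ[t^{\pm1}]$. The reduced homology of its universal cover is the nilpotent module $\bZ[t^{\pm1}]/(t-1)^i$ in degree $2$. So $X_i$ is nilpotent and $\pi_2X_i\cong\bZ^i$. The attaching map is represented by a commutator of length $i+1$. Hence the forms on $X_m$ and on $X_{m+1}$ are both $m$-equivalent to those on $S^1\vee S^2\vee S^3$.
\end{proof}

\section{Postnikov sections and the lower central series}
Let $X$ be connected and nilpotent with loop model $G$, and fix $\nu\geq3$.

\begin{definition}
An integer $r$ is \emph{sufficient for $X$ over $k$} if there is a map $\sigma\colon BN_r\to P_\nu X_k$ whose composite with $P_\nu X_k\to P_\nu B(V\otimes k)$ is homotopic to the map induced by $N_r\to V$.
\end{definition}

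This does not depend on the loop model, and it is inherited by larger $r$.

\begin{theorem}\label{thm:sufficient}
\begin{enumerate}[(i)]
\item If $P_\nu X$ is built from a point by $c$ principal fibrations with Eilenberg--Mac\,Lane fibers, then $(\nu+1)^{c+1}$ is sufficient over every $k$.
\item Let $X$ be $a$-connected with $1\leq a<\nu$, and let $p$ be the least prime not invertible in $k$. Put $h=\lceil\log_2\nu\rceil$ and $r_0=\nu^{h+1}$. Then $r_0$ is sufficient over $k[1/r_0!]$, and $\lfloor r_0(4\nu)^hp^{(\nu-a)/(2p-2)}\rfloor$ is sufficient over $k$.
\end{enumerate}
\end{theorem}

The proof closes this section. For (ii), we divide the Postnikov tower into at most $h$ blocks whose fibers lie in the stable range.

\begin{lemma}\label{lem:relative}
Let $X$ be simply connected, $R=\gamma_{r+1}G$ and $Q=G/\gamma_{t+1}R$. Then $\gamma_{\nu rt+1}Q$ is $\nu$-connective. Consequently $X\to P_\nu BQ$ extends over $BN_{\nu rt}$.
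\end{lemma}
\begin{proof}
Put $N=N_r$ and $M=R_{\mathrm{ab}}$. For $v>r$ let $M_v\subseteq M$ be the image of $\gamma_vG$. In each simplicial degree, $\mathfrak r=\bigoplus_{v>r}\gamma_vG/\gamma_{v+1}G$ is a free Lie ring on homogeneous generators~\cite{Wit}. Lifting them to $R$ identifies $R/\gamma_wG$ with a free group on weighted generators modulo the commutators of total weight at least $w$, because the associated graded Lie rings agree~\cite{Laz}.

This has two consequences. First, $\bigoplus M_v/M_{v+1}=\mathfrak r_{\mathrm{ab}}$, which is degreewise free. Second, the $i$th lower central quotient of $R/\gamma_wG$ is $\Lie^i(M)/\Lie^i(M)_w$. Here $\Lie^i(M)_w$ is spanned by the brackets of elements of $M_{v_1},\dots,M_{v_i}$ with $\sum v_j\geq w$.

The exact sequence $0\to M\to\bZ[N]\otimes_GJ(G)\to J(N)\to0$ of the relation module is filtered. Its associated graded is the corresponding exact sequence for the Lie ring $\mathfrak n=\Lie(V)/\mathfrak r$, with middle term $U(\mathfrak n)\otimes V$. Hence
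\[ 0\to M_v\to J^{v-1}(N)\otimes_GJ(G)\to J^v(N)\to0 \]
is exact. Since $J(G)$ is degreewise free over $\bZ[G]$, Lemma~\ref{lem:conn}(ii) shows that $M_v$ is $\nu$-connective for $v>\nu r$. The same then holds for $M_v/M_{v+1}$.

Put $w=\nu rt+1$. The group $\gamma_wQ$ has a finite filtration with quotients $\Lie^i(M)_w$ for $i\leq t$. The degreewise split filtration $M_{r+1}\supseteq\dots\supseteq M_w\supseteq0$ filters these further. The resulting pieces are multihomogeneous functors of the $M_v/M_{v+1}$ with $v<w$ and of $M_w$. They have degree at most $t$ and total weight at least $w$, so each has positive degree in a variable of weight greater than $\nu r$. That variable is homotopy equivalent to one that vanishes in simplicial degrees below $\nu$. Thus every piece is $\nu$-connective.
\end{proof}

For a pointed connected space $W\simeq BE$ with $E$ degreewise free, put $\mathcal L_tW=B(E/\gamma_{t+1}E)$. The next proof uses the linearization of this functor in the sense of Goodwillie~\cite{Goo}; compare~\cite{BD}.

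\begin{lemma}\label{lem:stable}
Let $1\leq b\leq j$ and $t\geq1$. Assume that $t+1\geq q^{\lceil(b+4)/(2q-2)\rceil}$ for all primes $q\leq(b+3)/2$ that are not invertible in $k$. Then $W\to\mathcal L_tW$ has a natural retraction on the $\infty$-category of pointed $k$-local spaces with homotopy concentrated in degrees $j+2,\dots,j+b+1$.
\end{lemma}
\begin{proof}
Let $\Gamma\to\bS$ be the first derivative of the transformation $B\gamma_{t+1}E\to BE$. The spectrum $\Gamma$ is $1$-connective, since the minimal loop model of a sphere is abelian in its bottom degree. We claim that $\Gamma\to\tau_{\leq b}\bS_k$ is null. It lifts uniquely to $\tau_{[1,b]}\bS_k$, so it suffices to check this after completion at each of the primes $q$ in the statement.

Let $\Gamma^s$ be the first derivative of the $q^s$th term of the mod $q$ lower central series. By \cite{6A}, the layers of this tower are $H\bF_q$-modules, and for each spectrum $Z$ the tower $\Gamma^\bullet\wedge Z$ gives the mod $q$ Adams spectral sequence from $E_2$ on. Taking $Z=H\bF_q$ shows that $\Gamma^\bullet$ is an Adams resolution of $\bS$. It therefore maps to a minimal resolution $\bS^\bullet$.

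For $s=\lceil(b+4)/(2q-2)\rceil$, the hypothesis shows that $\Gamma\to\bS$ factors through $\Gamma^s$, and hence through $\bS^s$. By the theorems of Adams and Liulevicius, the Adams $E_2$-term vanishes in filtrations at least $s$ and stems $0<i<(2q-2)s-3$; see \cite[\S3]{Mat}. So the $q$-completion of $\bS^s$ has no homotopy in degrees $1,\dots,b$. Every map from $\Gamma$ to its $b$-truncation is thus null, which proves the claim.

It follows that $\bS\to\tau_{\leq b}\bS_k$ extends over $\bS/\Gamma$, the first derivative of $\mathcal L_t$. We obtain natural maps under $W$,
\[ \mathcal L_tW\to\Omega^\infty(\bS/\Gamma\wedge W)\to P_{j+b+1}\Omega^\infty(\tau_{\leq b}\bS_k\wedge W). \]
By Freudenthal's theorem, $W$ maps to the last space by an equivalence.
\end{proof}

\begin{lemma}\label{lem:block}
Let $X$ be simply connected, and let $b,j,t$ be as in Lemma~\ref{lem:stable} with $j+b\leq\nu$. If $X\to P_jX_k$ extends over $BN_r$, then $X\to P_{j+b}X_k$ extends over $BN_{\nu rt}$.
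\end{lemma}
\begin{proof}
Take the fiberwise unreduced suspension of $P_{j+b}X_k\to P_jX_k$ and apply $P_{j+b+1}$ to its fibers. The result has two sections, and its fibers are as in Lemma~\ref{lem:stable}. Since $b\leq j$, Freudenthal's theorem identifies $P_{j+b}X_k$ with the space of vertical paths between the two sections. Pulling back, we get a fibration over $BN_r$ with two sections and a homotopy between them over $BG$. By Lemma~\ref{lem:relative}, it suffices to extend this homotopy over $BQ$.

Replace $G\to N_r$ by a weakly equivalent surjection $G\to N$ of free simplicial groups. Its kernel $R$ is still degreewise free, so $Q=G/\gamma_{t+1}R$ changes only by a weak equivalence. Model the fibration by a surjection $E\to N$ with $E$ free and with kernel $E_0$. Using the given path over the base point, we may assume that both sections and the homotopy are pointed. They are then represented by two homomorphic sections $N\to E$ and a simplicial homotopy of homomorphisms $G\to E$ over $N$.

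Each component of this homotopy maps $R$ into $E_0$, and so maps $\gamma_{t+1}R$ into $\gamma_{t+1}E_0$. It thus descends to a homotopy of homomorphisms $Q\to E/\gamma_{t+1}E_0$ over $N$. The first section gives $E=E_0\rtimes N$, so $B(E/\gamma_{t+1}E_0)$ is obtained from $BE$ by applying $\mathcal L_t$ to the pointed fibers. Composing with the natural retraction of Lemma~\ref{lem:stable} gives the required extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sufficient}]
Suppose that $X\to P_\nu X_k$ extends over $BN_r$. The two resulting maps $BN_r\to P_\nu B(V\otimes k)$ agree on $X$, so they differ by relative cohomology classes of degree at most $\nu$. By Lemma~\ref{lem:ghost}, $\nu r$ is then sufficient.

For (i), start with $r=1$. The obstruction to extending the map to the next stage of the tower is a relative class of degree at most $\nu+1$. By Lemma~\ref{lem:ghost}, it vanishes after multiplying $r$ by $\nu+1$.

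For (ii), start with $j=a$ and $r=1$, and apply Lemma~\ref{lem:block} with $b=\min(j,\nu-j)$ until $j=\nu$. This takes at most $h$ steps, and the numbers $b$ add up to $\nu-a$. The primes $q$ in Lemma~\ref{lem:stable} are at most $\nu$, so over $k[1/r_0!]$ we can take $t=1$. Since $q^{1/(2q-2)}$ decreases with $q$, we have $q^{\lceil(b+4)/(2q-2)\rceil}\leq4\nu p^{b/(2p-2)}$ for $p\leq q\leq\nu$. So over $k$ we can take $t=\lfloor4\nu p^{b/(2p-2)}\rfloor$.
\end{proof}

\section{Strictification of $E_\infty$ maps}
Fix integers $\rho\geq r$ and a $k$-algebra $K$. We assume that either $K\subseteq\bQ$ and $\rho!$ is invertible in $K$, or $K=\bZ_q$ is the ring of $q$-adic integers.

Let $N$ be a weighted group of length $r$. Let $\cO(\mathbf N)$ be the graded $K[u]$-algebra generated by the elements $fu^w$, where $w\leq\rho$ and $f$ is a polynomial of weight at most $w$ on $N$. It is a Hopf algebra and defines a graded group scheme $\mathbf N$ over $K[u]$. For a torsion free $K$-algebra $S$, its $S$-points with $u=1$ form the group
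\[ N^\rho(S)=\Big\{\textstyle\prod c_\lambda^{x_\lambda}\;\Big|\; x_\lambda\in S,\text{ and }\binom{x_\lambda}{e}\in S\text{ whenever }ew_\lambda\leq\rho\Big\}. \]

Let $\psi\colon\cR(X)_{\leq\ell\rho}\to\cR(Y)_{\leq\ell\rho}$ be a map of graded algebras under $k[u]$, where $X$ and $Y$ have finite type. Let $M$ be a simplicial abelian group of dimension at most $\ell$ that is finitely generated and free in each degree. A map $\xi\colon X\to M$ gives a map from the dual complex $M^\vee$ to $\cR(X)(1)$. Composing with $\psi$ gives a map $\psi(\xi)\colon Y\to M\otimes k$.

\begin{proposition}\label{prop:strict}
Let $N$ be a simplicial weighted group of length $r$ whose layers have dimension at most $\ell-3$. Let $X\to BN$ be a map with projection $\xi\colon X\to BL_1$. Then there are a faithfully flat $K$-algebra $S$ and a map $Y\to BN^\rho(S)$ whose projection to $BL_1\otimes S$ is homotopic to $\psi(\xi)$.
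\end{proposition}

The proof occupies the rest of this section.

\subsection{Derived rings}\label{subsec:derived}
Let $\DAlg$ be the presentable $\infty$-category of derived commutative $K$-algebras of \cite[\S4]{Rak}; we also use its graded version. Its discrete objects are the ordinary $K$-algebras. The forgetful functor to $E_\infty$ algebras preserves limits and colimits \cite[Proposition~4.2.27]{Rak}. For $M$ as above, the free object $\LSym(M^\vee)$ is the totalization of the degreewise symmetric algebra.

For a graded algebra $D$ with $D(0)=K$, let $\cot(D)$ be its $E_\infty$ cotangent complex at the augmentation. This functor preserves colimits. It is the stabilization of the augmentation ideal with respect to the suspension $D\mapsto K\otimes_DK$ \cite{BM}. By d\'ecalage \cite[I.4.3.2]{Ill}, $\LSym^i(K[j])$ is $(j+2i-2)$-connective for $j\geq2$. Since the suspension of $\LSym(K[j])$ is $\LSym(K[j+1])$, we obtain for every integer $j$:
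\begin{equation}\label{eq:cot}
\text{the $i$th homogeneous part of }\cot(\LSym(K[j]))\text{ is $(j+2i-2)$-connective.}
\end{equation}

We also use the usual cell decomposition by weight. A map $D'\to D$ of such graded algebras is a sequential colimit of pushouts, one for each $w\geq1$. The $w$th pushout cones off the free $E_\infty$ algebra on $Z_w[-1]$, placed in weight $w$. Here $Z_w$ is the cofiber of $\cot(D')(w)\to\cot(D)(w)$.

Call a ring \emph{closed} if each of its fppf covers has a section. By transfinite induction, every ring has a closed faithfully flat extension.

\begin{lemma}\label{lem:flat}
There are a closed faithfully flat $K$-algebra $S$ and a natural map
\[ \Map_{E_\infty}(D,K)\to\Map_{\DAlg}(D,S),\qquad D\in\DAlg, \]
which on underlying linear maps is homotopic to composition with $K\to S$.
\end{lemma}
\begin{proof}
The forgetful functor has a right adjoint. Let $K^\sharp$ be its value on $K$, so that $\Map_{E_\infty}(D,K)=\Map_{\DAlg}(D,K^\sharp)$. By \eqref{eq:cot}, $\LSym(K[-1])$ arises from the free $E_\infty$ algebra on $K[-1]$ by cells $Z_w$ that are $1$-connective. So
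\[ \Map_{E_\infty}(\LSym(K[-1]),K)\to\Omega^\infty K[1] \]
is an inclusion of components. The source is nonempty and the target is connected, so it is an equivalence. This says that $K^\sharp$ has no homotopy in positive degrees, that $\pi_0K^\sharp=K$, and that $\pi_{-1}K^\sharp=0$.

Consider the following property of a derived ring $A$: for $\kappa=K$ and for each residue field $\kappa$ of $K$, the algebra $A\otimes\kappa$ is nonzero and has no homotopy in positive degrees. It holds for $K^\sharp$ and is preserved by filtered colimits. It is also preserved by coning off a class in degree $-j-1<0$. Indeed, $A\otimes_{\LSym(K[-j-1])}K$ has an increasing filtration with quotients $A\otimes\LSym^i(K[-j])$ for $i\geq0$, and each $\LSym^i(K[-j])$ is a bounded complex of free modules in degrees $\leq0$. So no positive homotopy appears, and $\pi_0(A\otimes\kappa)$ maps injectively.

Killing all negative homotopy in this way gives a map from $K^\sharp$ to a discrete ring with the property. Such a ring is faithfully flat over $K$. Enlarge it to a closed one, $S$. Finally, the linear maps $K^\sharp\to S$ and $K^\sharp\to K\to S$ agree on $\pi_0$. They are homotopic because $K$ is a principal ideal domain and $\Ext^1(\pi_{-1}K^\sharp,S)=0$.
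\end{proof}

\subsection{Cochains on $B\mathbf N$}
For $1\leq i\leq\rho$, let $\bH_i$ be the graded group scheme attached to the group $\bZ$ placed in weight $i$. Its ring of functions is generated over $K[u]$ by the elements $u^{ie}\binom xe$ with $ie\leq\rho$. If $\rho!$ is invertible, then $\bH_i=\Ga$. In the other case we have the following truncated form of a description in \cite{Toe,MRT}.

\begin{lemma}\label{lem:witt}
Let $K=\bZ_q$, and let $s$ be maximal with $iq^s\leq\rho$. There is an fppf exact sequence $0\to\bH_i\to\bW_{s+1}\to\bW_s\to0$ of flat graded group schemes over $K[u]$, in which all Witt coordinates have weights between $1$ and $\rho$.
\end{lemma}
\begin{proof}
Let the second map be the Frobenius minus multiplication by the Teichm\"uller representative of $u^{i(q-1)}$. It is homogeneous if the $j$th coordinates of source and target have weights $iq^j$ and $iq^{j+1}$. It is surjective on geometric fibers: in characteristic $0$ use ghost coordinates, and in characteristic $q$ solve successive monic equations. As a fiberwise surjective homomorphism of smooth group schemes, it is faithfully flat. So its kernel is flat.

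After inverting $q$, the kernel consists of the vectors with ghost coordinates $(u^{iq^j}x)_j$. Its ring of functions is therefore generated by the $u^{iq^j}f_j(x)$ for $j\leq s$, where the $f_j(x)$ are the Witt coordinates of the vector with constant ghost coordinate $x$. These polynomials take integer values on $\bZ$. By induction from $\sum_{e\leq j}q^ef_e^{q^{j-e}}=x$, the polynomial $f_j$ has degree $q^j$, and its leading coefficient has valuation $-(q^j-1)/(q-1)$. This is the valuation of $1/(q^j)!$. So the products $\prod f_j^{e_j}$ with $0\leq e_j<q$ and the binomial coefficients are bases of the same filtered $\bZ_q$-module. This identifies the kernel with $\bH_i$.
\end{proof}

By \ref{subsec:weighted}, $\mathbf N$ is the product of the $\bH_{w_\lambda}$ as a scheme. As a group it is an iterated central extension of the $L_i\otimes\bH_i$.

For a simplicial flat graded affine $K[u]$-scheme $T$ whose rings of functions are $K$ in weight $0$, let $D(T)=\Tot\cO(T)$ in graded derived rings. Call $T$ \emph{good} if
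\begin{enumerate}[(a)]
\item $\cot(D(T))(w)$ is $(2\lceil w/\rho\rceil-2-\ell)$-connective for all $w\geq1$, and
\item $T(S)\to\Map_{\DAlg}(D(T),S)$ is an equivalence for all closed $K$-algebras $S$.
\end{enumerate}
In (b) we forget the grading and regard $T$ as a $K$-scheme. By flat descent, both conditions are invariant under graded maps that are fppf local weak equivalences.

\begin{lemma}\label{lem:good}
For $N$ as in Proposition~\ref{prop:strict}, the simplicial scheme $B\mathbf N$ is good.
\end{lemma}
\begin{proof}
Below, $M$ is a simplicial abelian group that is finitely generated and free in each degree. If $\dim M\leq\ell$ and the coordinate of $\Ga$ has weight between $1$ and $\rho$, then $M\otimes\Ga$ is good. Indeed, its algebra is $\LSym(Ku\oplus M^\vee)$, which gives (b). The generating complex is built by colimits from copies of $K[-\ell]$ of weight at most $\rho$, so (a) follows from \eqref{eq:cot}.

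Next, let $A$ be the tensor product of $M$ with one of the groups $\Ga$, $\bW_s$ or $\bH_i$, and let $T'\to T$ be a graded $A$-torsor. We claim that $T'$ is good if $T$ and $BA$ are good.

Filter $\cO(A)$ by the $K[u]$-submodules generated in weights at most $j$. The quotients are $K[u]\otimes(\cO(A)/u)(j)$, and translation acts trivially on them. Twisting by the torsor gives a natural exhaustive filtration of $\cO(T')$ with quotients $\cO(T)\otimes(\cO(A)/u)(j)$. Apply this to the map of torsors $T'\times EA\to EA$, which covers a map $T''\to BA$. On filtration quotients, the Eilenberg--Zilber theorem shows that
\[ D(T'')\otimes_{D(BA)}D(EA)\to D(T'\times EA) \]
is an equivalence. The projections $T''\to T$ and $T'\times EA\to T'$ are local weak equivalences. Hence $D(T')\simeq D(T)\otimes_{D(BA)}K[u]$. Condition (a) is preserved by pushouts. Condition (b) follows because the corresponding square of $S$-points is homotopy cartesian. This proves the claim.

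The Verschiebung filtration now shows that $M\otimes\bW_s$ and $M\otimes\bW_{s+1}$ are good if $\dim M\leq\ell-1$. By Lemma~\ref{lem:witt}, $BM\otimes\bH_i$ is locally equivalent to an $(M\otimes\bW_s)$-torsor over $BM\otimes\bW_{s+1}$. So it is good if $\dim M\leq\ell-2$. Finally, $B\mathbf N$ is a finite tower of torsors under the groups $BL_i\otimes\bH_i$, and $\dim BL_i\leq\ell-2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strict}]
Put $D=D(B\mathbf N)$. By (a), all cells of $D$ are $(-\ell)$-connective, so $D(w)$ is $(-\ell w)$-connective. Evaluating polynomials along $X\to BN$ therefore gives a map $D\to\cR(X)\otimes K$. Composing it with $\psi$ and taking the adjoint yields a map from $Y$ to the space of graded $E_\infty$ maps $D\to K[u]_{\leq\ell\rho}$.

By (a) again, the cells $Z_w$ with $w>\ell\rho$ are $2$-connective, so $\Map(Z_w[-1],K)$ is contractible. The space of graded maps thus does not change if we replace the target by $K[u]$. Setting $u=1$ and using Lemma~\ref{lem:flat} and (b), we obtain
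\[ Y\to\Map_{E_\infty}(D,K)\to\Map_{\DAlg}(D,S)\simeq B\mathbf N(S). \]
The value of $u$ and the projection to $BL_1\otimes S$ depend only on the underlying linear maps in weight one. They are therefore $1$ and $\psi(\xi)$.
\end{proof}

\section{Comparison of homotopy types}
Fix $n\geq1$ and put $d=n+1$, $\nu=n+2$ and $\ell=n+6$. Both upper bounds follow from the next result.

\begin{theorem}\label{thm:comparison}
Let $X$ and $Y$ be connected nilpotent spaces of finite type. Suppose that $r$ is sufficient for $X$ over $k$, and that $r_0\leq r$ is sufficient for $X$ over $k_0=k[1/r_0!]$. Put $\mu=\ell r_0^2r$, and let $m\geq2\ell\mu(1+\log_2\mu)$. If $A^{\cI}(X;k)$ and $A^{\cI}(Y;k)$ are $m$-equivalent, then $P_nX_k\simeq P_nY_k$.
\end{theorem}

\subsection{The linear part}
Proposition~\ref{prop:graded} provides an equivalence $\psi\colon\cR(X)_{\leq\mu}\to\cR(Y)_{\leq\mu}$. Let $G$ and $G'$ be loop models of $X$ and $Y$, with abelianizations $V$ and $V'$. Dualizing the weight one part of $\psi$ gives an equivalence $\tau_{<\ell}C_*(Y;k)\to\tau_{<\ell}C_*(X;k)$. Since $k$ is a principal ideal domain, its reduced part is induced by a map $\alpha\colon V'\otimes k\to V\otimes k$.

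We may assume that $\alpha$ is bijective in degrees at most $d$. To arrange this, first add contractible free factors to $G'$ to make $\alpha$ surjective. Its kernel is then acyclic in degrees at most $d$. In these degrees, the kernel is therefore a direct summand and agrees with a finite sum of complexes $k\xrightarrow{1}k$. Now add the corresponding contractible free factors to $G$.

Let $F=\sk_dG'$, so that $BF$ models a $\nu$-skeleton of $Y$. For a torsion free $k$-algebra $S$, abbreviate $N_r^r(S)$ to $N_r(S)$. If $S\subseteq\bQ$, or $S=\bZ_q$, or $r!$ is invertible in $S$, then $N_r(S)\to V\otimes S$ is surjective. If $S\subseteq\bQ$, then $BN_r(S)$ is the $S$-localization of $BN_r$, by induction over the layers.

The \emph{linear part} of a homomorphism $F\to N_r(S)$ is the induced map $\sk_dV'\otimes S\to V\otimes S$. Let $\Lift_r(S)$ be the set of homomorphisms with linear part $\alpha$. Our aim is to show that $\Lift_r(k)$ is nonempty.

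\subsection{Descent}
Let $\Lambda$ be the $d$-truncated simplicial augmented ring $\bZ[G]/J^{r+1}$, equipped with its diagonal map to $\bZ[G\times G]/J^{r+1}$. Define $\Lambda'$ from $G'$ in the same way. By \ref{subsec:weighted}, $N_r(S)$ consists of the grouplike elements of $\Lambda\otimes S$ in degrees at most $d$. The associated graded rings of $\Lambda$ and $\Lambda'$ are truncated tensor algebras. So a homomorphism $F\to N_r(S)$ whose linear part is bijective in degrees at most $d$ is the same as an isomorphism $g\colon\Lambda'\otimes S\to\Lambda\otimes S$ preserving all this structure. If $S$ is a $K$-algebra, we write $g_1$ and $g_2$ for the two base changes of $g$ to $S\otimes_KS$.

\begin{lemma}\label{lem:descent}
Let $K$ be a $k$-algebra, $S$ a faithfully flat $K$-algebra, and $g$ such an isomorphism over $S$. Then $\Lift_r(K)$ is nonempty in each of the following cases.
\begin{enumerate}[(i)]
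\item $K\subseteq\bQ$, the linear part of $g$ is $\alpha$, and $g_1\equiv g_2$ modulo every prime $q\leq r$.
\item $K=\bZ_q$, $S$ is finite over $K$, the linear part of $g$ is homotopic to $\alpha$, and $g_1\equiv g_2$ modulo $q^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal E$ be the ring of $K$-linear endomorphisms of the truncated simplicial module $\Lambda\otimes K$ that preserve all powers of $J$. We define submodules $\fa^j\subseteq\mathcal E$ for $j\geq1$. In case (i), let $\Pi$ be the product of the primes $q\leq r$, and let $\fa^j$ be $\Pi$ times the module of endomorphisms raising the $J$-adic filtration by $j$. In case (ii), let $\fa^j$ consist of those $x\in q^{j+1}\mathcal E$ for which the induced map $\sk_dV\otimes K\to V\otimes K$ is null-homotopic.

In both cases $\fa^i\fa^j\subseteq\fa^{i+j}$, and the definitions commute with flat base change. The hypotheses say that $g_2g_1^{-1}\in1+\fa^1\otimes S\otimes S$.

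For $x\in\fa^j$ and $i\geq2$ we have $x^i/i!\in\fa^{j+1}$. This uses $v_q(i!)\leq i-1$, together with $x^{r+1}=0$ in case (i), and the stability of null-homotopic maps under precomposition in case (ii). The series $\exp$ and $\log$ terminate in case (i) and converge $q$-adically in case (ii). So they are inverse bijections between $\fa^j$ and $1+\fa^j$, with $\exp(x)\equiv1+x$ modulo $\fa^{j+1}$. The same holds over the tensor powers of $S$.

As one checks after tensoring with $\bQ$, the map $\exp(x)$ preserves the structure of $\Lambda$ if and only if $x$ is a derivation of that structure. This is a linear condition. Let $\fd^j\subseteq\fa^j$ be the submodule that it defines.

Suppose that $g_2g_1^{-1}\in1+\fa^j\otimes S\otimes S$. Its logarithm defines a $1$-cocycle in the Amitsur complex of $K\to S$ with coefficients in $\fd^j/\fd^{j+1}$. By faithful flatness, this cocycle is $y_2-y_1$ for some $y\in\fd^j\otimes S$. Replacing $g$ by $\exp(-y)g$ moves $g_2g_1^{-1}$ into $1+\fa^{j+1}\otimes S\otimes S$. This process terminates in case (i) and converges in case (ii). It produces an isomorphism with $g_1=g_2$, which is thus defined over $K$.

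In case (i), the linear part is still $\alpha$. In case (ii), it is homotopic to $\alpha$ over $S$, and hence over $K$. We conclude by homotopy lifting.
\end{proof}

The congruence in case (ii) comes from the following observation.

\begin{lemma}\label{lem:congruence}
Let $S$ be the ring of integers in a finite extension of $\bQ_q$, and let $\rho=q^2r$. Then polynomials of weight at most $r$ map $N_r^\rho(S)$ into $\bZ_q+q^2S$.
\end{lemma}
\begin{proof}
Let $x$ be a coordinate of weight $w$ of a point of $N_r^\rho(S)$, and let $s$ be maximal with $wq^s\leq\rho$. Choose $0\leq b<q^s$ maximizing $v_q(x-b)$. Then $v_q(x-b')\leq v_q(b-b')$ for all other $0\leq b'<q^s$, and these bounds add up to $v_q((q^s)!)-s$. Since $\binom{x}{q^s}\in S$, it follows that $x=b+q^sy$ with $y\in S$.

If $ew\leq r$, then $v_q(i)\leq s-2$ for $1\leq i\leq e$. For these $i$,
\[ \binom{q^sy}{i}=\frac{q^sy}{i}\prod_{0<j<i}\frac{q^sy-j}{j} \]
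lies in $q^2S$. Vandermonde's identity gives $\binom xe\equiv\binom be$ modulo $q^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Let $r'\leq\rho\leq r_0^2r$, and let $K$ be as in Section~5. Filter $N=\cosk_\nu N_{r'}$ by the coskeleta of the lower central series. Its layers embed into the $\cosk_\nu\Lie^iV$, so it is a simplicial weighted group with layers of dimension at most $\nu+1=\ell-3$. Apply Proposition~\ref{prop:strict} to $X\to BN$, represent the result by a homomorphism on $G'$, and restrict to $F$. Maps and homotopies out of $F$ only involve degrees at most $\nu$. So we obtain a faithfully flat $K$-algebra $S$ and
\begin{equation}\label{eq:hom}
\text{a homomorphism }F\to N_{r'}^\rho(S)\text{ with linear part homotopic to }\alpha.
\end{equation}

\emph{Large primes.} Take $K=k_0$ and $r'=\rho=r_0$ in \eqref{eq:hom}. By homotopy lifting, $\Lift_{r_0}(S)$ is nonempty. The congruences in Lemma~\ref{lem:descent}(i) are vacuous here, so $\Lift_{r_0}(k_0)$ is nonempty. Since $r_0$ is sufficient over $k_0$, we obtain a composite
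\[ BF\to BN_{r_0}(k_0)\xrightarrow{\sigma}P_\nu X_{k_0}\to P_\nu BN_r(k_0) \]
whose projection to $P_\nu B(V\otimes k_0)$ is given by $\alpha$. Because $BF$ has dimension at most $\nu$, omitting $P_\nu$ from the targets does not change homotopy classes of maps out of $BF$. Homotopy lifting now shows that $\Lift_r(k_0)$ is nonempty.

\emph{Small primes.} Let $q\leq r_0$ be a prime that is not invertible in $k$. Take $K=\bZ_q$, $r'=r$ and $\rho=q^2r$ in \eqref{eq:hom}. The homomorphism and the homotopy are defined over a finitely generated subalgebra of $S$. This subalgebra is faithfully flat over $\bZ_q$, so it maps to the ring of integers of a finite extension of $\bQ_q$. We may thus assume that $S$ is such a ring.

Put $H=\{x\in S\mid\binom xe\in S\text{ for }e\leq\rho\}$. By the proof of Lemma~\ref{lem:congruence}, we have $\bZ_q\subseteq H\subseteq\bZ_q+q^2S$. The projection $N_r^\rho(S)\to V\otimes H$ is surjective. Let $\beta\colon\sk_dV'\to V\otimes H$ be induced by our homomorphism, and let $\beta_0$ be its composite with a $\bZ_q$-linear retraction $S\to\bZ_q$. Then $\beta_0\simeq\alpha$ over $\bZ_q$, and $\beta\equiv\beta_0$ modulo $q^2$.

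By homotopy lifting we may replace $\beta$ by $\alpha+\beta-\beta_0$. This is homotopic to $\alpha$ over $S$. It is also congruent to $\alpha$ modulo $q^2$, so the new linear part is bijective in degrees at most $d$. The homomorphism still takes values in $N_r^\rho(S)$. By Lemma~\ref{lem:congruence}, the associated isomorphism $g$ has matrix entries in $\bZ_q+q^2S$, so $g_1\equiv g_2$ modulo $q^2$. By Lemma~\ref{lem:descent}(ii), $\Lift_r(\bZ_q)$ is nonempty.

\emph{Gluing.} Let $S$ be the product of $k_0$ and the rings $\bZ_q$ just considered. It is faithfully flat over $k$, and $\Lift_r(S)$ is nonempty. For every prime $q$, the ring $S/q$ is $\bF_q$ or zero, so the two maps $S\to S\otimes_kS$ agree modulo $q$. By Lemma~\ref{lem:descent}(i), $\Lift_r(k)$ is nonempty.

Since $r$ is sufficient over $k$, we get a map $BF\to BN_r(k)\to P_\nu X_k$ that induces $\alpha$ on reduced $k$-homology in degrees at most $d$. It gives a map $P_dY_k\to P_dX_k$ of nilpotent spaces that is a homology isomorphism in degrees at most $n+1$. By the Whitehead theorem for nilpotent spaces~\cite{Dro}, it is an isomorphism on homotopy groups in degrees at most $n$.
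\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and \ref{thm:nilpotent}]
For Theorem~\ref{thm:main}, take $r_0$ and $r$ from Theorem~\ref{thm:sufficient}(ii). Then
\[ \mu\leq\ell\,\nu^{3h+3}(4\nu)^h\,p^{(\nu-a)/(2p-2)}\leq n^{O(\log n)}\,p^{(n-a)/(2p-2)} \]
and $\log_2\mu=O(n)$, with absolute constants. Theorem~\ref{thm:comparison} gives the claim.

For Theorem~\ref{thm:nilpotent}, take $r=r_0=(n+3)^{c+1}$, which is sufficient by Theorem~\ref{thm:sufficient}(i). Then $\mu\leq\ell^{3c+4}$, and so $2\ell\mu(1+\log_2\mu)\leq2\ell\mu^2\leq\ell^{6c+10}$.
\end{proof}

\end{document}
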